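\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{infmain}{Informal statement of Theorem \ref{thm:main}}
\newtheorem*{infclass}{Informal statement of Theorems \ref{thm:schemes} and \ref{thm:windows}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathscr B}
\newcommand{\LD}{\rightsquigarrow}
\DeclareMathOperator{\intr}{int}
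\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\val}{val}

\title[Substitutional cut and project sets with arbitrary internal space]{When is a cut and project set with arbitrary internal space substitutional?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harriss, Koivusalo and Walton characterised the non-periodic substitutional cut and project sets with Euclidean internal space: the inflation must extend to an automorphism of the scheme, and the window must be a Boolean combination of translates of its image. We extend this characterisation to every locally compact Abelian internal space, with periods allowed. For expansive inflations we then find all solutions of both conditions. The schemes come from hyperbolic integer matrices, which need not be unimodular. Up to translation and powers of the inflation, the windows are exactly those described by digit expansions along a finite graph. Equivalently, they agree locally with lattice translates of their own magnification, so Boolean operations are not needed. In the non-periodic case it is decidable which powers occur.
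\end{abstract}

\maketitle

\section{Introduction}

A \emph{Delone set} is a uniformly discrete and relatively dense subset of a Euclidean space $E$, and by a \emph{pattern} we mean a Delone set whose points may carry colours. Most of the patterns studied in Aperiodic Order \cite{AOI} are built either by substitution or by the cut and project method, and it is a basic problem to determine when the two constructions give the same result.

A substitution inflates a pattern by a linear map $L$ and then redecorates it by a local rule. Following Harriss, Koivusalo and Walton \cite{HKW}, we call a pattern \emph{$L$-substitutional} if it arises in this way from a pattern locally indistinguishable from it.

The cut and project method starts from a locally compact Abelian group $H$, the \emph{internal space}, and a homomorphism $\gamma\mapsto\gamma^\star$ from a subgroup $\Gamma\le E$ to $H$ whose graph is a lattice. A \emph{window} $W\subset H$ then selects the set $\{\gamma\in\Gamma\mid\gamma^\star\in W\}$.

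The main theorem of \cite{HKW} treats the case where $H$ is Euclidean and $\star$ is injective. For expansive $L$, it says that the cut and project sets are $L$-substitutional exactly when two conditions hold. First, $L$ extends to a linear automorphism $L\oplus A$ of $E\times H$ mapping the lattice onto itself. Second, a translate of $W$ is \emph{constructable} from $A(W)$, meaning that it is a finite Boolean combination of lattice translates of $A(W)$. For polytopes, the second condition is made explicit there, up to powers of $L$.

Two questions remain. The first concerns other internal spaces. These are needed for the period doubling sequence and the chair tiling \cite{BMS}, and for non-unimodular Pisot substitutions \cite{Sie}. The criterion above is false for them, since $L$ need not preserve $\Gamma$. Its proof recovers $\Gamma$ as the limit translation module of the pattern, and for period doubling this module is trivial. The second question is which windows, other than polytopes, satisfy the constructability condition. We answer both.

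The opposite problem, of finding a cut and project description for a given substitution, has a large literature, see for example \cite{LM,Lee,LAL}. In the direction considered here, the closest work other than \cite{HKW} is that of Mercat \cite{Mer}, who uses regular languages to describe one-dimensional quasicrystals coming from substitutions. Finite kernels, graph directed sets and automata were related to each other, for scalar bases, by Adamczewski and Bell \cite{AB} and by Charlier, Leroy and Rigo \cite{CLR}.

To state our results, we enlarge $H$ to a group $G$, containing $H$ as an open subgroup, so that $x^\star\in G$ is defined for every $x\in E$. We also assume that no non-zero translation preserves $W$. Neither step changes the patterns.

\begin{infmain}
For any internal space and any linear automorphism $L$ of $E$, the cut and project sets are $L$-substitutional if and only if
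\begin{enumerate}
\item the map $x^\star\mapsto(Lx)^\star$ extends to a continuous endomorphism $A$ of $G$, and
\item a translate of the preimage $A^{-1}W$ is constructable from $W$.
\end{enumerate}
\end{infmain}

For expansive maps, all solutions of these conditions can be listed.

\begin{infclass}
The cut and project sets are substitutional for some expansive map if and only if the following hold for some expansive $L$.
\begin{enumerate}
\item The map $L$ is the expanding part of a hyperbolic integer matrix $M$. An open subgroup of $H$ is the product of the contracting subspace of $M$ with the $M$-adic completion of the integer lattice modulo periods.
\item After a translation, $W$ has one, and then all, of the following properties:
\begin{itemize}
\item for some $m\geq1$, the sets $W$ and $A^{-m}W$ are locally lattice translates of each other;
\item the magnifications of $W$ show only finitely many different pictures;
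\item $W$ is a finite union of lattice translates of sets $\{\sum_jA^j\gamma_j^\star\}$, where $(\gamma_j)$ runs over the labels of the infinite paths from a vertex of a finite graph.
\end{itemize}
\end{enumerate}
\end{infclass}

Part (2) strengthens the results of \cite{HKW} even for Euclidean $H$. It yields the substitutional property for a power of $L$. We show by example that powers cannot be avoided, and give an algorithm which decides, in the non-periodic case, whether a given power works (Theorem \ref{thm:decide}). We also show that the torus parametrisation has bounded fibres, as anticipated after \cite[Theorem 3.9]{HKW}, and that the self-affine patterns in the hull are those with rational parameter (Theorem \ref{thm:points}). The latter was proved for polytopal windows in \cite[Theorem 3.15]{HKW}.

The proofs use the dictionary between local derivations and constructions of windows from \cite{BSJ,HKW}. The key observation is that constructability is a local property of a window. Expansion keeps the radius needed to construct $A^{-n}W$ from $W$ bounded, so these sets have finitely many local pictures. Two values of $n$ then give the same pictures, and this removes the Boolean operations.

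\subsection*{How to read this article}
Section \ref{sec:setup} contains the definitions, and Section \ref{sec:results} the results and examples. Tools valid for all windows are collected in Section \ref{sec:tools} and applied in Section \ref{sec:proofs} to prove the three main theorems. Sections \ref{sec:points} and \ref{sec:decide}, on self-affine points and on the algorithm, are independent of each other.

\section{Set-up, notation and basic properties}\label{sec:setup}

\subsection{Substitutional patterns}
Let $E\ne\{0\}$ be a finite-dimensional normed real vector space, with closed balls $B_r$ about the origin. A \textbf{pattern} is a tuple $\Lambda=(\Lambda_i)_{i=1}^\ell$ of subsets of $E$ whose union is a Delone set. Operations on tuples are performed colour by colour. Put $\Lambda[x,r]=(\Lambda-x)\cap B_r$. We say that $\Lambda'$ is \textbf{locally derivable} from $\Lambda$, and write $\Lambda\LD\Lambda'$, if there is a radius $c$ such that
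\[
\Lambda[x,c]=\Lambda[y,c]\ \Longrightarrow\ \Lambda'[x,0]=\Lambda'[y,0]\qquad(x,y\in E).
\]
In that case $\Lambda[x,r+c]$ determines $\Lambda'[x,r]$. The \textbf{hull} $\Omega_\Lambda$ consists of the patterns $\Lambda'$ for which each $\Lambda'[0,r]$ equals some $\Lambda[x,r]$.

We use two standard facts about a repetitive pattern $\Lambda$ of finite local complexity (FLC), see \cite[Section 2]{HKW}. All members of $\Omega_\Lambda$ have the same hull. A (mutual) local derivation from $\Lambda$ to $\Lambda'$ extends, by the same (mutually inverse) local rules, to a surjection $\Omega_\Lambda\to\Omega_{\Lambda'}$.

\begin{definition}[\cite{HKW}]
Let $\Omega$ be the hull of a repetitive FLC pattern and $L\in\mathrm{GL}(E)$. We call $\Omega$ \textbf{$L$-sub} if $L\Lambda'\LD\Lambda$, equivalently $\Lambda'\LD L^{-1}\Lambda$, for some $\Lambda,\Lambda'\in\Omega$. We call it \textbf{$L$-Sub} if the derivation can be chosen mutual.
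\end{definition}

Such a derivation extends to a surjective \textbf{substitution map} $\sigma\colon\Omega\to\Omega$ with $\sigma\Lambda'=\Lambda$. For all $\Lambda''\in\Omega$ we have $\sigma(\Lambda''+x)=\sigma\Lambda''+Lx$, and $\Lambda''\LD L^{-1}\sigma\Lambda''$ by one fixed rule.

We call $L$ \textbf{expansive} if all its eigenvalues have modulus greater than $1$. We then choose the norm and $0<\theta<1$ so that $\|L^{-1}x\|\le\theta\|x\|$ for all $x$.

\subsection{Schemes and the enlarged internal space}
A \textbf{cut and project scheme} $\cS$ consists of a locally compact Abelian group $H$, a subgroup $\Gamma\le E$, and a homomorphism $\star\colon\Gamma\to H$ with dense image whose graph is discrete and cocompact in $E\times H$. We allow $P=\ker\star$ to be non-trivial.

Give $E$ the discrete topology for a moment, and define the \textbf{enlarged internal space}
\[
G=(E\times H)/\{(\gamma,-\gamma^\star)\mid\gamma\in\Gamma\}.
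\]
It is locally compact and contains $H$ as an open subgroup. Setting $x^\star=[(x,0)]$ extends the star map to $E$, and $x^\star\in H$ only if $x\in\Gamma$. We have $G=E^\star+H$, so $E^\star$ is dense in $G$. With the usual topology on $E$, the graph of the extended map is a lattice in $E\times G$, with the same compact quotient $\T$ as before. We will use two consequences constantly:
\begin{itemize}
\item[(D)] for compact $Q\subset G$ and $r>0$, the set $\{x\in B_r\mid x^\star\in Q\}$ is finite;
\item[(C)] for non-empty open $U\subset G$ there is an $r$ with $B_r^\star+U=G$.
\end{itemize}
The first is discreteness. For the second, the images of the open sets $\intr(B_r)\times U$ cover $\T$, by density, so one of them is all of $\T$.

\subsection{Windows and cut and project sets}
A set is \textbf{topologically regular} if it is the closure of its interior. Two such sets which agree on a dense subset of an open set $O$ agree on $O$. A \textbf{window} is a tuple $W=(W_i)_{i=1}^\ell$ of compact, topologically regular subsets of $G$, not all empty. Write $\supp W=\bigcup_iW_i$ and $\partial W=\bigcup_i\partial W_i$. For $g\in G$ define
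\[
\Lambda_g=\Lambda_g(W)=\big(\{x\in E\mid g+x^\star\in W_i\}\big)_{i=1}^\ell,\qquad\text{so that}\quad\Lambda_{g+x^\star}=\Lambda_g-x.
\]
By (D) and (C), this is an FLC pattern. For windows in $H$, these patterns are the usual cut and project sets and their translates.

We call $g$ \textbf{non-singular} if $g\notin\partial W+E^\star$. By (D), an open $\sigma$-compact subgroup containing $\supp W$ contains only countably many $x^\star$. Baire's theorem therefore gives a non-singular point, and hence a dense set of them. If $g$ is non-singular, then $h\mapsto\Lambda_h[0,r]$ is constant near $g$, by (D). It follows from (C) that the non-singular $\Lambda_g$ are repetitive and have a common hull $\Omega=\Omega(\cS,W)$. Translating $W$ does not change it.

The window is \textbf{irredundant} if $W+t=W$ only for $t=0$. In general such $t$ form a compact subgroup, and dividing by it leaves $\Omega$ unchanged. So irredundancy is no restriction on the patterns (compare \cite{BLM}). It is automatic for Euclidean $H$.

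For irredundant $W$ there is a \textbf{torus parametrisation} $\tau\colon\Omega\to G$, recalled in Section \ref{sec:tools}, with $\tau(\Lambda_g)=g$ for non-singular $g$. It is the usual one \cite{Sch,BLM} under the bijection $G\to\T$, $g\mapsto[(0,g)]$. In this case $P$ is the group of periods of every pattern in $\Omega$.

\subsection{Constructability}
The topologically regular subsets of $G$ form a Boolean algebra, in which each set operation is followed by taking the closure of the interior. Let $\sB_r(W)$ be the subalgebra generated by the sets $W_i+x^\star$ with $x\in B_r$, and let $\sB(W)=\bigcup_r\sB_r(W)$. A window $X$ is \textbf{constructable} from $W$, written $X\in\sB(W)$, if all its components lie in $\sB(W)$. For windows in $H$ only translations by $\Gamma^\star$ matter, so this is the notion used in \cite{BSJ,HKW}.

Closure and interior are local operations. Hence $\partial X\subset\partial W+B_r^\star$ for $X\in\sB_r(W)$, and membership of a non-singular point in $X$ is computed by the ordinary set operations. By (D), only finitely many generators of $\sB_r(W)$ meet a given compact set, so
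\begin{equation}\label{eq:traces}
\{X\cap U\mid X\in\sB_r(W)\}\ \text{ is finite for every relatively compact open }U\subset G.
\end{equation}

\section{Characterisation of substitutional schemes and windows}\label{sec:results}

A \textbf{lift} of $L\in\mathrm{GL}(E)$ is a continuous endomorphism $A$ of $G$ with $A(x^\star)=(Lx)^\star$ for all $x\in E$. By density there is at most one. It need not be injective, and $A^{-n}$ always denotes the preimage.

\begin{theorem}\label{thm:main}
Let $\cS$ be any cut and project scheme, $W$ an irredundant window and $L\in\mathrm{GL}(E)$. Then $\Omega(\cS,W)$ is $L$-sub if and only if
\begin{enumerate}
\item $L$ has a lift $A$, and
\item $A^{-1}(W-s)$ is constructable from $W$ for some $s\in G$.
\end{enumerate}
It is $L$-Sub if and only if, for some such $s$, the window $W$ is also constructable from $A^{-1}(W-s)$, and then $A$ is an automorphism. Every substitution map satisfies $\tau\circ\sigma=A\circ\tau+s$ for some $s$ as in (2), and every such $s$ occurs.
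\end{theorem}

If $H$ is Euclidean then it is the identity component of $G$. An automorphism $A$ therefore preserves $H$, which forces $L\Gamma=\Gamma$. This recovers the characterisation of $L$-Sub hulls in \cite[Theorem 3.1]{HKW}. In general we cannot stay inside $H$.

\begin{example}
Let $\varphi$ be the golden ratio and $\xi$ a transcendental real number. The union of a Fibonacci set and its translate by $\xi$ is a cut and project set with $\Gamma=\Z[\varphi]\oplus\Z\xi$ and $H=\R\times\Z$. It is mutually locally derivable with the Fibonacci set, so its hull is $\varphi$-sub. However, no positive power of $\varphi$ maps $\Gamma$ into itself.
\end{example}

\subsection{The schemes}
In the rest of this section $L$ is expansive.

\begin{definition}\label{def:adapted}
The scheme $\cS$ is \textbf{$L$-adapted} if $H$ has an open subgroup $H_0=F\times K$, with $F$ a finite-dimensional real vector space and $K$ compact, such that $\Gamma_0=\{\gamma\in\Gamma\mid\gamma^\star\in H_0\}$ satisfies the following. Write $\gamma^\star=(\gamma_F,\gamma_K)$ for $\gamma\in\Gamma_0$.
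\begin{enumerate}
\item $L\Gamma_0\subset\Gamma_0$ and $LP\subset P$.
\item There is a linear map $A_F$ of $F$, of spectral radius less than $1$, with $(L\gamma)_F=A_F\gamma_F$.
\item The map $\gamma\mapsto\gamma_K$ identifies $K$ with the completion $\varprojlim\Gamma_0/(L^n\Gamma_0+P)$.
\end{enumerate}
\end{definition}

Since $K$ is compact, $\Gamma_0\cong\Z^k$ embeds as a lattice in $E\times F$. On this lattice $L\oplus A_F$ is an injective integer matrix. In particular, $A_F$ is invertible and the quotients in (3) are finite. For Euclidean $H$ and $P=0$, condition (3) says that $L\Gamma=\Gamma$.

\begin{theorem}\label{thm:schemes}
Let $L$ be expansive. There is an irredundant window $W$ in $H$ for which $\Omega(\cS,W)$ is $L$-sub if and only if $\cS$ is $L$-adapted.
\end{theorem}

\begin{example}\label{ex:SM}
Let $M$ be a non-singular integer $k\times k$ matrix with no eigenvalue of modulus $1$. Let $E$ and $F$ be its expanding and contracting subspaces, and let $K=\varprojlim\Z^k/M^n\Z^k$. The diagonal image of $\Z^k$ in $E\times(F\times K)$ defines a scheme $\cS_M$ with $P=0$, adapted to $L=M|_E$. Indeed, a sequence of non-zero integer vectors cannot tend to $0$. Applied to orbits of $M$, this shows that $\Z^k$ injects into $E$. Applied to $M^{-1}$, it gives $P=0$. Applied to the transpose, it shows that no non-zero rational functional vanishes on $E$, so each $M^n\Z^k$ projects densely to $F$.
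\end{example}

\subsection{The windows}
Suppose that $\cS$ is $L$-adapted. Then $L$ has a lift $A$, which contracts $H_0$ (Lemma \ref{lem:adapted}).

\begin{definition}
Windows $X$ and $Y$ are \textbf{locally congruent}, written $X\sim Y$, if each point of $G$ has a neighbourhood on which $X$ coincides, in all colours, with a single translate $Y+x^\star$, and the same holds with $X$ and $Y$ exchanged.

A window $W$ has \textbf{finite type} if, for every $r>0$ and every relatively compact open $U\subset G$, there are only finitely many \textbf{pictures}
\[
(A^{-n}W-x^\star)\cap U,\qquad n\ge0,\ x\in B_r.
\]

Given a finite directed graph with edges labelled by elements of $\Gamma_0$, and a vertex $v$, put
\[
X_v=\Big\{\sum_{j\ge0}A^j\gamma_j^\star\ \Big|\ \gamma_0,\gamma_1,\ldots\text{ label an infinite path starting at }v\Big\}.
\]
A set is \textbf{sofic} if it is a finite union of sets $X_v+x^\star$ with $x\in E$. A window is sofic if its components are.
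\end{definition}

The sets $X_v$ are compact and satisfy
\begin{equation}\label{eq:gifs}
X_v=\bigcup_{v\xrightarrow{\gamma}w}(\gamma^\star+AX_w).
\end{equation}
Conversely, non-empty compact subsets of $H_0$ satisfying \eqref{eq:gifs} are the sets $X_v$, as one sees by iterating the equations. The graph need not be strongly connected and the unions may overlap.

\begin{theorem}\label{thm:windows}
Let $L$ be expansive, $\cS$ be $L$-adapted and $W$ be irredundant. The following are equivalent:
\begin{enumerate}
\item $\Omega(\cS,W)$ is $L^m$-sub for some $m\ge1$;
\item some translate $W'$ of $W$ satisfies $A^{-m}W'\sim W'$ for some $m\ge1$;
\item some translate of $W$ has finite type;
\item some translate of $W$ is sofic.
\end{enumerate}
\end{theorem}

\begin{remark}
In the Euclidean case, (1) $\Rightarrow$ (4) follows from \cite[Corollary 7.9]{HKW}. The converse in \cite[Theorem 7.8]{HKW} concerns the pattern in which every $X_v$ has its own colour. Theorem \ref{thm:windows} shows that these colours can be forgotten. A related phenomenon for subshifts is Durand's finiteness theorem for factors \cite{Dur}.

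Condition (2) also explains the criterion for polytopes in \cite[Theorem 3.14]{HKW}. If a convex polytope $W'$ is locally congruent to $A^{-m}W'$, then $A^m$ permutes its facet directions, and also the classes of its vertices modulo $\Gamma^\star$. Periodic classes are rational.
\end{remark}

\begin{corollary}
Let $H$ be Euclidean and $\cS$ be $L$-adapted. If the single-coloured windows $W,W'\subset H$ give hulls that are substitutional for powers of $L$, then so do $W+W'$ and $W-W'$.
\end{corollary}

\begin{proof}
Both sets are windows, and they are irredundant because $H$ is Euclidean. The set $X_v\pm X_{v'}$ is described by the product graph with labels $\gamma\pm\gamma'$, so condition (4) is inherited.
\end{proof}

In the next two examples we use that constructability may be checked one point at a time (Lemma \ref{lem:local}).

\begin{example}
Take $\Gamma=\Z$, $H=\Z_2$ and $L=2$. For an infinite set $J$ of non-negative integers with infinite complement, let $W_J$ consist of $0$ and the $2$-adic integers with valuation in $J$. Then $\partial W_J=\{0\}$, and $A^{-m}W_J$ agrees with $W_{J-m}$ near $0$. Thus the hull is $2^m$-sub exactly when $J-m$ eventually agrees with $J$ or with its complement. This happens for some $m$ if and only if $J$ is eventually periodic. The even numbers give period doubling. In particular, no criterion can refer to $\partial W$ alone.
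\end{example}

\begin{example}\label{ex:power}
Powers are needed in Theorem \ref{thm:windows}. Let $L=\lambda=(3+\sqrt{13})/2$, $\Gamma=\Z[\lambda]$ and $H=\R$, with $\star$ given by Galois conjugation. On $H$, the lift is multiplication by $\lambda'=(3-\sqrt{13})/2<0$. For $t>0$ outside $\Gamma^\star$, comparing endpoints shows that $[0,t]$ gives an $L^m$-sub hull exactly when $A^mt\equiv\pm t$ modulo $\Gamma^\star$. For $t=1/q$, the least such $m$ is unbounded as $q\to\infty$.

Now let $t=1/(1-\lambda')$. Then $At\equiv t$, so the hull is $L$-sub. Since $1-\lambda'$ has norm $-3$, the class of $t$ has order $3$. Any translate $W'$ of $[0,t]$ has length $t$, while $A^{-1}W'$ has length congruent to $-t\not\equiv t$. So (2) fails for $m=1$, although (1) holds.
\end{example}

\subsection{The exact power and the self-affine points}
By the theorems above and Corollary \ref{cor:move}, every non-periodic cut and project hull with an expansive substitution is mutually locally derivable with one of those in the next theorem.

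\begin{theorem}\label{thm:decide}
There is an algorithm with the following input: a matrix $M$ as in Example \ref{ex:SM}, an integer $m\ge1$, and a finite graph labelled in $\Z^k$ with vertices $v_1,\ldots,v_\ell$ such that $W=(X_{v_i})_{i=1}^\ell$ is an irredundant window. It decides whether $\Omega(\cS_M,W)$ is $L^m$-sub.
\end{theorem}

We call $W$ \textbf{centred} if $A^{-1}W\in\sB(W)$. An irredundant window of an $L$-sub hull has a centred translate (Lemma \ref{lem:centre}).

\begin{theorem}\label{thm:points}
Let $L$ be expansive with a lift $A$, and let $W$ be irredundant and centred. Then:
\begin{enumerate}
\item the fibres of $\tau$ have uniformly bounded finite cardinality;
\item $\partial W$ has Haar measure zero;
\item $\Lambda\in\Omega$ satisfies $L^p\Lambda\LD\Lambda$ for some $p\ge1$ if and only if $\tau(\Lambda)$ has finite order modulo $E^\star$.
\end{enumerate}
\end{theorem}

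Parts (1) and (2) have counterparts for Meyer substitution tilings, due to Barge and Kellendonk \cite{BK}. We give direct proofs from the window.

\section{Acceptance domains, local derivation and lifts}\label{sec:tools}

The first three results of this section adapt standard arguments \cite{BSJ,Sch,BLM,HKW} to the group $G$.

\subsection{Acceptance domains}
A patch is understood to record its radius.

\begin{lemma}\label{lem:acc}
Let $g$ be non-singular and $\Pi=\Lambda_g[0,r]$ be non-empty. There is a compact set $W_\Pi\in\sB(W)$, the \textbf{acceptance domain} of $\Pi$, such that a non-singular $h$ lies in $W_\Pi$ if and only if $\Lambda_h[0,r]=\Pi$.
\end{lemma}

\begin{proof}
Choose $j$ and $z\in\Pi_j$. By (D), there are finitely many pairs $(i,y)$ with $y\in B_r$ for which $W_i-y^\star$ meets $W_j-z^\star$. They include all pairs with $y\in\Pi_i$. For each of these pairs take $W_i-y^\star$ if $y\in\Pi_i$, and its Boolean complement otherwise. Let $W_\Pi$ be the meet of these sets.
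\end{proof}

\begin{proposition}\label{prop:LD}
Let $g$ be non-singular for $W$. The patterns locally derivable from $\Lambda_g(W)$ are exactly the $\Lambda_g(X)$ with $X$ a window in $\sB(W)$. For any window $X$, we have $\Lambda_g(W)\LD\Lambda_g(X)$ if and only if $X\in\sB(W)$.
\end{proposition}

\begin{proof}
If $X\in\sB_c(W)$, then whether $g+x^\star\in X_j$ is a Boolean function of the statements $g+(x+y)^\star\in W_i$ with $y\in B_c$. So $\Lambda_g(W)\LD\Lambda_g(X)$ with radius $c$.

Conversely, let $\Lambda=\Lambda_g(W)\LD\Lambda'$ with radius $c$, chosen so large that all $c$-balls meet $\Lambda$. Each $x\in\Lambda'_j$ is within distance $c$ of a point $z$ of $\Lambda$. By FLC there are finitely many possibilities for $\Lambda[z,2c]$. Each of them determines $\Lambda'[z,c]$, and so leaves finitely many possibilities for $x-z$. Hence the set $\{\Lambda[x,c]\mid x\in\Lambda'_j\}$ is finite. Let $X_j$ be the union of the acceptance domains of its members. Then $\Lambda'=\Lambda_g(X)$.

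The last claim follows because $g+E^\star$ is dense, so that $\Lambda_g(X)$ determines $X$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $W$ be irredundant and $U$ a neighbourhood of $0$ in $G$. There is an $r$ such that, for all $g,h\in G$, the equality $\Lambda_g[0,r]=\Lambda_h[0,r]$ implies $h-g\in U$.
\end{lemma}

\begin{proof}
We may take $U$ open. By (C), all patches of large radius are non-empty, so the equality implies that $h-g$ lies in the compact set $Q=\supp W-\supp W$.

Let $t\in Q\setminus U$. Then $W_i\neq W_i-t$ for some $i$, so one of these sets has an interior point outside the other. Hence there are a non-empty open set $O_t$ and a neighbourhood $V_t$ of $t$ such that, for $p\in O_t$ and $t'\in V_t$, exactly one of $p$ and $p+t'$ lies in $W_i$. By (C), there is an $r_t$ such that $g+B_{r_t}^\star$ meets $O_t$ for every $g$. Thus $\Lambda_g[0,r_t]\ne\Lambda_{g+t'}[0,r_t]$ for all $g\in G$ and $t'\in V_t$. Finitely many $V_t$ cover $Q\setminus U$, and we take $r$ larger than the corresponding $r_t$.
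\end{proof}

Non-singular points are dense in each $W_\Pi$. So, for irredundant $W$ and a closed neighbourhood $U$ of $0$, all acceptance domains of large radius satisfy $W_\Pi-W_\Pi\subset U$. For $\Lambda\in\Omega$, the nested compact sets $W_{\Lambda[0,r]}$ therefore shrink to a point, which we define to be $\tau(\Lambda)$. The following properties are immediate.
\begin{itemize}
\item[(T1)] $\tau(\Lambda_g)=g$ for non-singular $g$, and $\tau(\Lambda-x)=\tau(\Lambda)+x^\star$.
\item[(T2)] For each neighbourhood $U$ of $0$ there is an $r$ such that $\Lambda[0,r]=\Lambda'[0,r]$ implies $\tau(\Lambda')-\tau(\Lambda)\in U$.
\item[(T3)] For each $r$ there are non-singular $g$ arbitrarily close to $\tau(\Lambda)$ with $\Lambda_g[0,r]=\Lambda[0,r]$. In particular,
\[
\tau(\Lambda)+x^\star\in\intr W_i\ \Longrightarrow\ x\in\Lambda_i\ \Longrightarrow\ \tau(\Lambda)+x^\star\in W_i.
\]
\end{itemize}

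\subsection{Constructability is local}

\begin{lemma}\label{lem:local}
Let $W$ be irredundant and let $X$ be compact and topologically regular. Suppose that each point of $X$ has an open neighbourhood on which $X$ agrees with a member of $\sB(W)$. Then $X\in\sB(W)$. In particular, a window locally congruent to $W$ is constructable from $W$.
\end{lemma}

\begin{proof}
Let $p\in X$, and let $X$ agree with $Y_p\in\sB(W)$ on an open set $O_p\ni p$. Acceptance domains have non-empty interior and can be arbitrarily small, and $E^\star$ is dense. So there is a translate $Z_p\in\sB(W)$ of an acceptance domain with $p\in\intr Z_p$ and $Z_p\subset O_p$. Finitely many $Z_p$ cover $X$. Then $X$ is the union of the corresponding Boolean meets $X\wedge Z_p=Y_p\wedge Z_p$.
\end{proof}

\begin{corollary}\label{cor:move}
Let $H'$ be an open subgroup of $G$. Every irredundant window $W$ is mutually constructable with an irredundant window contained in $H'$.
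\end{corollary}

\begin{proof}
Cover $\supp W$ by finitely many cosets $x_j^\star+H'$, and let $X$ have the components $(W_i-x_j^\star)\cap H'$. Each $W_i$ is a union of $E^\star$-translates of these. So $W\in\sB(X)$, and a translation preserving $X$ preserves $W$. Lemma \ref{lem:local} gives $X\in\sB(W)$.
\end{proof}

\subsection{Lifts}

\begin{lemma}\label{lem:lift}
A map $L\in\mathrm{GL}(E)$ has a lift if and only if, for each neighbourhood $U$ of $0$ in $G$, there is a neighbourhood $V$ of $0$ such that $x^\star\in V$ implies $(Lx)^\star\in U$. Every lift is proper, surjective and open.
\end{lemma}

\begin{proof}
The condition says that $x^\star\mapsto(Lx)^\star$ is a well-defined continuous homomorphism on the dense subgroup $E^\star$. Such a homomorphism extends, because locally compact groups are complete.

Let $A$ be a lift and $Q$ be compact. Write $G=B_r^\star+V$ with $V$ compact. If $x\in B_r$, $v\in V$ and $A(x^\star+v)\in Q$, then $(Lx)^\star\in Q-AV$. By (D) this leaves finitely many $x$, so $A^{-1}Q$ is compact. Thus $A$ is proper, and hence closed. Its image contains $E^\star$, so it is surjective. A closed continuous surjection is a quotient map, and a quotient homomorphism is open.
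\end{proof}

It follows that $A^{-1}$ commutes with closure and interior. So it maps windows to windows and respects the Boolean operations. Directly from the definitions,
\begin{equation}\label{eq:rescale}
A^{-1}(X+x^\star)=A^{-1}X+(L^{-1}x)^\star,\qquad\Lambda_g(A^{-1}X)=L^{-1}\Lambda_{Ag}(X).
\end{equation}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{General inflations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a non-singular $g$. Suppose that (1) and (2) hold, and put $Y=A^{-1}(W-s)$. Then $g$ is non-singular for $Y$, so $Ag+s$ is non-singular for $W$. By Proposition \ref{prop:LD} and \eqref{eq:rescale},
\[
\Lambda_g(W)\LD\Lambda_g(Y)=L^{-1}\Lambda_{Ag+s}(W).
\]
So $\Omega$ is $L$-sub, with a substitution map sending $\Lambda_g$ to $\Lambda_{Ag+s}$.

Conversely, let $\sigma$ be a substitution map and $\Lambda=\sigma\Lambda_g$. Given a neighbourhood $U$ of $0$, (T1) and (T2) provide an $r$ such that $\Lambda[y,r]=\Lambda[0,r]$ implies $y^\star\in U$. Since $\Lambda_g\LD L^{-1}\Lambda$, there is an $r'$ such that $\Lambda_g[x,r']=\Lambda_g[0,r']$ implies $\Lambda[Lx,r]=\Lambda[0,r]$. As $g$ is non-singular, the former equality holds whenever $x^\star$ is sufficiently close to $0$. By Lemma \ref{lem:lift}, $L$ has a lift $A$.

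Put $s=\tau(\Lambda)-Ag$ and $Y=A^{-1}(W-s)$. By Proposition \ref{prop:LD}, $L^{-1}\Lambda=\Lambda_g(X)$ for a window $X\in\sB(W)$. Since $A(g+x^\star)+s=\tau(\Lambda)+(Lx)^\star$, property (T3) gives
\[
g+x^\star\in\intr Y_i\ \Longrightarrow\ g+x^\star\in X_i\ \Longrightarrow\ g+x^\star\in Y_i.
\]
By density and topological regularity, $Y=X$. This proves (2).

In both directions, Proposition \ref{prop:LD} applied to $Y$ shows that the derivation is mutual exactly when $W\in\sB(Y)$. Every member of $\sB(Y)$ is invariant under $\ker A$. So in that case $\ker A=0$ by irredundancy, and $A$ is an automorphism.

Finally, $\tau\circ\sigma=A\circ\tau+s$ holds on all translates of $\Lambda_g$, by (T1). Any member of $\Omega$ agrees with such translates on arbitrarily large balls, and then so do their images under $\sigma$. By (T2) the identity holds on $\Omega$.
\end{proof}

\subsection{Removing the Boolean operations}
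From now on $L$ is expansive. In this subsection we assume that $W$ is irredundant and that $L$ has a lift $A$, which is all that the definitions of local congruence and finite type require.

\begin{lemma}\label{lem:centre}
The hull is $L^m$-sub if and only if $A^{-m}W'\in\sB(W')$ for some translate $W'$ of $W$.
\end{lemma}

\begin{proof}
Sufficiency is contained in Theorem \ref{thm:main}. Conversely, that theorem gives an $s$ with $A^{-m}(W-s)\in\sB(W)$. The map $1-L^m$ is invertible and has lift $1-A^m$. By Lemma \ref{lem:lift} we may write $s=t-A^mt$. Then $A^{-m}(W-t)=A^{-m}(W-s)-t\in\sB(W-t)$.
\end{proof}

\begin{proposition}\label{prop:core}
The following are equivalent:
\begin{enumerate}
\item[(a)] $A^{-m}W\in\sB(W)$ for some $m\ge1$;
\item[(b)] $A^{-m}W\sim W$ for some $m\ge1$;
\item[(c)] $W$ has finite type.
\end{enumerate}
If $W$ is centred, then there is an $R$ with $A^{-n}W\in\sB_R(W)$ for all $n\ge0$.
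\end{proposition}

\begin{proof}
(a) $\Rightarrow$ (c). Let $A^{-m}W\in\sB_c(W)$. By \eqref{eq:rescale}, $A^{-m}$ maps $\sB_r(W)$ into $\sB_{\theta r+c}(W)$. With $R=c/(1-\theta)$, induction gives $A^{-qm}W\in\sB_R(W)$ for all $q\ge0$. For $m=1$ this is the last claim of the proposition. For $0\le j<m$ and $x\in B_r$ we obtain
\[
A^{-qm-j}W-x^\star\in\sB_{R+r}(A^{-j}W).
\]
Now apply \eqref{eq:traces} to the $m$ windows $A^{-j}W$.

(c) $\Rightarrow$ (b). Choose a relatively compact open $U$ and an $r$ with $B_r^\star+U=G$. The sets
\[
\mathcal V_n=\{(A^{-n}W-x^\star)\cap U\mid x\in B_r\}
\]
are subsets of one finite set. Hence $\mathcal V_n=\mathcal V_{n+m}$ for some $n\ge0$ and $m\ge1$. For each $x\in B_r$ there is then a $y\in B_r$ such that $A^{-n-m}W$ agrees with $A^{-n}W+(x-y)^\star$ on $x^\star+U$. Both windows are preimages under $A^n$. Therefore $A^{-m}W$ agrees with $W+(L^n(x-y))^\star$ on $A^n(x^\star+U)$. By Lemma \ref{lem:lift} these sets are open and cover $G$. Exchanging the roles of $n$ and $n+m$ in the choice of $y$ gives the other half of (b).

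(b) $\Rightarrow$ (a) is Lemma \ref{lem:local}.
\end{proof}

Local congruence is an equivalence relation. It is preserved by applying $A^{-1}$, or the same translation, to both windows. In particular, if (b) holds for $m$ then it holds for all multiples of $m$.

\begin{lemma}\label{lem:C}
Let $W$ be centred and put $C=\{t\in G\mid W+t\in\sB(W)\}$. Then $C/E^\star$ is a finite group, and $\ker A^n\subset E^\star$ for all $n$.
\end{lemma}

\begin{proof}
The set $C$ contains $E^\star$ and is closed under addition, so for the first claim it suffices to prove finiteness. Fix $R$ as in Proposition \ref{prop:core}, a relatively compact open $U$, and an $r$ with $B_r^\star+U=G$.

Let $t_1,\ldots,t_q\in C$ be distinct modulo $E^\star$. Choose $\rho$ with $W+t_j\in\sB_\rho(W)$ for all $j$, and then $n$ with $\theta^n\rho\le1$. Write $t_j=A^n(y_j^\star+u_j)$ with $y_j\in B_r$ and $u_j\in U$, and put $X=A^{-n}W$. Then
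\[
X+y_j^\star+u_j=A^{-n}(W+t_j)\in\sB_1(X)\subset\sB_{R+1}(W).
\]
Consider the sets of pairs
\[
\mathcal R_j=\big\{\big((X-x^\star)\cap(U-U),\ (X+u_j-x^\star)\cap U\big)\ \big|\ x\in B_r\big\}.
\]
All the windows appearing here lie in $\sB_{R+2r+1}(W)$. By \eqref{eq:traces}, the $\mathcal R_j$ are subsets of a finite set that depends neither on $n$ nor on the $t_j$.

Every $(Y,Y')\in\mathcal R_k$ satisfies $Y'=(Y+u_k)\cap U$. So $\mathcal R_j=\mathcal R_k$ implies that $X+u_j$ and $X+u_k$ agree on $x^\star+U$ for every $x\in B_r$, and hence everywhere. Applying $A^n$ and using irredundancy gives $A^nu_j=A^nu_k$. Then $t_j-t_k\in E^\star$, so $j=k$. Thus the $\mathcal R_j$ are distinct, and $q$ is bounded.

Next let $t\in\ker A^n$, and choose $m\ge n$ with $A^{-m}W\sim W$. Then
\[
W+t\sim A^{-m}W+t=A^{-m}W\sim W,
\]
so $t\in C$ by Lemma \ref{lem:local}. Let $\bar A$ be the surjective endomorphism of $G/E^\star$ induced by $A$. Since $AE^\star=E^\star$, we have $\ker\bar A^n=(\ker A^n+E^\star)/E^\star\subset C/E^\star$. By surjectivity, this kernel has $|\ker\bar A|^n$ elements. These numbers are bounded, so $\bar A$ is injective.
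\end{proof}

When $P=0$, the second claim says that $A$ is injective. This is the form that recognisability \cite{Sol,Wal} takes here.

\subsection{The structure of the scheme}

\begin{proof}[Proof of necessity in Theorem \ref{thm:schemes}]
By Theorem \ref{thm:main} and Lemma \ref{lem:centre}, $L$ has a lift $A$ and we may assume that $W\subset G$ is centred. Take $R$ as in Proposition \ref{prop:core} and an acceptance domain $Z$ of radius at least $R+1$. If $g,h\in Z$ are non-singular, then $\Lambda_g(A^{-n}W)$ and $\Lambda_h(A^{-n}W)$ agree on $B_1$. By \eqref{eq:rescale}, $\Lambda_{A^ng}$ and $\Lambda_{A^nh}$ agree on $L^nB_1\supset B_{\theta^{-n}}$. Lemma \ref{lem:small} and density show that $A^n\to0$ uniformly on $Z-Z$.

Choose a compact neighbourhood $U\subset Z-Z$ of $0$ so small that $A^nU\subset H$ for all $n\ge0$. The set $U'=\bigcup_{n\geq0}A^nU$ is compact, since $A^nU\subset U$ for large $n$. It generates an open subgroup $H_0\subset H$ with $AH_0\subset H_0$, and $A^n\to0$ uniformly on compact subsets of $H_0$. Define $\Gamma_0$ as in Definition \ref{def:adapted}. Condition (1) there is clear.

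A compactly generated locally compact Abelian group is a product $F\times\Z^j\times K$, with $F$ a real vector space and $K$ compact \cite[Theorem 9.8]{HR}. Write $H_0$ in this way. The group $\Gamma_0$ embeds discretely in $E\times F\times\Z^j$, so it is finitely generated, and $L^n\Gamma_0$ has finite index in it. For large $n$, the map $A^n$ sends $U'$, and hence $H_0$, into the open subgroup $F\times K$. The surjection $\Gamma_0\to\Z^j$ then vanishes on $L^n\Gamma_0$, so $j=0$.

Now $K$ is the largest compact subgroup of $H_0$, so $AK\subset K$. The subgroup $A^nH_0$ is open and therefore contains $F$. Hence $A^n$ induces a surjective, and thus bijective, linear map of $H_0/K\cong F$. It follows that $A^nK=A^nH_0\cap K$ is open in $K$. These subgroups shrink to $0$, so $K=\varprojlim K/A^nK$ is profinite. Thus $F$ is the identity component of $H_0$ and is preserved by $A$. This gives (2), with $A_F=A|_F$.

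The map $\Gamma_0\to H_0/A^nH_0=K/A^nK$ is onto by density, and its kernel contains $L^n\Gamma_0+P$. Suppose that $\gamma^\star=A^nh$ with $h\in H_0$. Then $h-(L^{-n}\gamma)^\star\in\ker A^n\subset E^\star$ by Lemma \ref{lem:C}. So $h=\delta^\star$ for some $\delta\in\Gamma_0$, and $\gamma-L^n\delta\in P$. The kernel is therefore exactly $L^n\Gamma_0+P$, which gives (3).
\end{proof}

\begin{lemma}\label{lem:adapted}
If $\cS$ is $L$-adapted, then $L$ has a lift $A$, with $AH_0\subset H_0$ and $A^n\to0$ uniformly on compact subsets of $H_0$. Its kernel is the finite group $(L^{-1}P)^\star$.
\end{lemma}

\begin{proof}
Let $K_n$ be the kernel of $K\to\Gamma_0/(L^n\Gamma_0+P)$. The map $L$ induces a continuous endomorphism $A_K$ of $K$ with $A_KK_n\subset K_{n+1}$. The endomorphism $A_F\times A_K$ of $H_0$ sends $\gamma^\star$ to $(L\gamma)^\star$. By Lemma \ref{lem:lift} the lift exists, and it restricts to $A_F\times A_K$.

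The group $N=(L^{-1}P)^\star\cong P/LP$ is finite, because $P\subset\Gamma_0$ is finitely generated and $L$ is injective. Clearly $N\subset\ker A$. Let $Ag=0$. For any $n$, write $g=x^\star+h$ with $h\in F\times K_n$. Then $(Lx)^\star=-Ah\in F\times K_{n+1}$, so $Lx\in L^{n+1}\Gamma_0+P$. Hence $g\in N+(F\times K_n)$ for all $n$. As $N$ is finite, $g\in N+F$. Since $A_F$ is injective, $g\in N$.
\end{proof}

\subsection{Sofic windows}
Assume that $\cS$ is $L$-adapted. For a sequence $a=(a_j)_{j\ge0}$ taking finitely many values in $\Gamma_0$, put $\val(a)=\sum_jA^ja_j^\star$. We borrow a construction from the proof of \cite[Theorem 3.3]{HKW}. Let $Q_0\subset H_0$ be a compact neighbourhood of $0$. Since $A$ is open and $\Gamma_0^\star$ is dense in $H_0$, there is a finite set $D\subset\Gamma_0$ containing $0$ with
\begin{equation}\label{eq:cover}
Q_0\subset D^\star+AQ_0.
\end{equation}
Iterating shows that the compact set $Q=\val(D^\N)$ contains $Q_0$. It satisfies $Q=D^\star+AQ$. It is topologically regular, since all partial sums of the series $\val(a)$ are interior points.

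\begin{proof}[Proof of Theorem \ref{thm:windows}]
Lemma \ref{lem:centre} and Proposition \ref{prop:core} give the equivalence of (1), (2) and (3). It remains to show that a window has finite type if and only if it is sofic.

Let $W$ be sofic. By \eqref{eq:gifs},
\[
A^{-1}X_v=\bigcup_{v\xrightarrow{\gamma}w}\big(X_w+(L^{-1}\gamma)^\star+\ker A\big).
\]
By Lemma \ref{lem:adapted}, there is a $c$ such that each $A^{-1}X_v$ and each $W_i$ is a union of sets $X_w+y^\star$ with $y\in B_c$. Inductively, each $A^{-n}W_i$ is such a union with $y\in B_R$, where $R=c/(1-\theta)$. By (D), only finitely many sets $X_w+y^\star$ with $y\in B_{R+r}$ meet a given relatively compact set. So $W$ has finite type.

Conversely, let $W$ have finite type. Fix a colour $i$, and put $Y_{n,x}=(A^{-n}W_i-x^\star)\cap Q$. From $Q=D^\star+AQ$ and \eqref{eq:rescale},
\[
Y_{n,x}=\bigcup_{\delta\in D}\big(\delta^\star+AY_{n+1,\,L^{-1}(x+\delta)}\big).
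\]
Choose $r$ so large that $L^{-1}(B_r+D)\subset B_r$ and $B_r^\star+Q=G$. There are finitely many distinct non-empty sets $Y_{n,x}$ with $x\in B_r$. Choosing one of the displayed equations for each of them gives a system of the form \eqref{eq:gifs}, so these sets are of the form $X_v$. Finally, $W_i=\bigcup_{x\in B_r}(x^\star+Y_{0,x})$, and by (D) only finitely many terms are non-empty.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:schemes}]
We first find an irredundant sofic window $W$. If $H_0$ is finite, take $W=\{0\}$. Otherwise we take
\[
W=\{0\}\cup\bigcup_{n\ge0}A^{2n}V
\]
for a suitable sofic window $V\subset H_0$. This set is compact and topologically regular. It is sofic because $W=V\cup A^2W$, which adds two equations to a system \eqref{eq:gifs} for $V$.

If $F\ne0$, let $V$ be a $\Gamma_0^\star$-translate of $Q$ disjoint from $K$. Then $W\cap K=\{0\}$, as $A_F$ is injective. The translations preserving $W$ form a compact group contained in $W$. This group lies in $K$, so it is trivial.

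If $F=0$ and $K$ is infinite, then the open subgroups $A^nK$ decrease strictly to $\{0\}$. Since $\ker A$ is finite, $A$ is injective on some $A^jK$. Let $V$ be a non-trivial coset of $A^{j+1}K$ in $A^jK$. It is sofic, since we may take $Q=K$. We have $A^nV\subset A^{j+n}K\setminus A^{j+n+1}K$, so $\partial W=\{0\}$ and $W$ is irredundant.

By the previous proof and Proposition \ref{prop:core}, $A^{-m}W\in\sB(W)$ for some $m$. The coloured window $(W,A^{-1}W,\ldots,A^{1-m}W)$ is then irredundant and centred. Being centred is preserved under mutual constructability, so Corollary \ref{cor:move} gives an irredundant centred window in $H$. Its hull is $L$-sub by Theorem \ref{thm:main}.
\end{proof}

\section{Fibres, boundaries and self-affine points}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
(1) Choose a relatively compact open $U$ and an $r$ with $B_r^\star+U=G$. By Proposition \ref{prop:core}, the number $N$ of pictures for $U$ and the radius $r+1$ is finite. Fix $t\in G$. Call $x,x'\in E$ equivalent if $W-x^\star$ and $W-x'^\star$ agree near $t$.

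Given $x_0,\ldots,x_N\in E$, choose $n$ with $L^{-n}x_j\in B_1$ for all $j$, and $y\in B_r$ with $t\in A^n(y^\star+U)$. The restriction of $W-x_j^\star$ to the open set $A^n(y^\star+U)$ is determined by the picture
\[
\big(A^{-n}W-(y+L^{-n}x_j)^\star\big)\cap U.
\]
So two of the $x_j$ are equivalent, and there are at most $N$ classes. By (T3), each colour of each $\Lambda\in\tau^{-1}(t)$ is a union of classes. Hence $|\tau^{-1}(t)|\le2^{\ell N}$.

(2) The map $L\times A$ induces a continuous surjective endomorphism $T$ of $\T$, which corresponds to $A$ under the bijection $G\to\T$. Such an endomorphism preserves Haar measure, and it is ergodic if it has no non-trivial periodic character \cite[Theorem 1.10]{Walters}. As in \cite{BK}, this holds here because $E$ has dense image in $\T$ and $L$ is expansive.

Let $A^{-1}W\in\sB_c(W)$ with $c>0$, and put $R=c/(1-\theta)$. Then $A^{-1}\partial W\subset\partial W+B_c^\star$, so
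\[
A^{-1}(\partial W+B_R^\star)\subset\partial W+B_R^\star.
\]
The image $Y$ of $\partial W+B_R^\star$ in $\T$ is also the image of the compact set $B_R\times\partial W$. It satisfies $T^{-1}Y\subset Y$, so it has measure $0$ or $1$. It is closed and omits the non-singular points, so it has measure $0$. The quotient map $E\times G\to\T$ locally preserves Haar measure, up to normalisation. Hence $B_R\times\partial W$ is null, and so is $\partial W$.

(3) By Section \ref{sec:proofs}, the scheme is $L$-adapted. Put $t=\tau(\Lambda)$, and suppose that $L^p\Lambda\LD\Lambda$. Replacing $p$ by a multiple, we may assume that $A^{-p}W\sim W$. There is a substitution map with inflation $L^p$ fixing $\Lambda$. By Theorem \ref{thm:main}, $A^{-p}(W-s)\in\sB(W)$ for $s=t-A^pt$. Write $s=A^pu$. Then
\[
W-u\sim A^{-p}W-u=A^{-p}(W-s)\in\sB(W),
\]
so $-u\in C$ by Lemma \ref{lem:local}. By Lemma \ref{lem:C}, $u$ has finite order modulo $E^\star$, and hence so does $s=(1-A^p)t$. The map $1-L^p$ is an injective endomorphism of $\Gamma_0\cong\Z^k$, and $\Gamma_0$ spans $E$. The Cayley--Hamilton theorem gives an integer polynomial $f$ and an integer $\Delta\ne0$ with $f(L)(1-L^p)=\Delta$. So $\Delta t=f(A)s$, and $t$ has finite order modulo $E^\star$.

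Conversely, suppose that $qt\in E^\star$ with $q\ge1$. The $q$-torsion of $G/E^\star=H_0/\Gamma_0^\star$ is finite. Indeed, if $h\in H_0$ and $qh=\gamma^\star$, then the class of $\gamma$ in $\Gamma_0/q\Gamma_0$ determines $h$ up to $\Gamma_0^\star$ and the $q$-torsion of $K$. The latter has at most $q^k$ elements, as $K$ is an inverse limit of finite quotients of $\Z^k$. By Lemma \ref{lem:C}, $A$ acts injectively on $G/E^\star$. Hence $A^pt=t+x^\star$ for some $p\ge1$ and $x\in E$.

Theorem \ref{thm:main} provides a substitution map $\sigma$ with inflation $L^p$ and $\tau\circ\sigma=A^p\circ\tau-x^\star$. It maps $\tau^{-1}(t)$ into itself. It also maps this fibre onto itself. To see this, let $\Lambda'\in\tau^{-1}(t)$ and write $\Lambda'=\sigma\Lambda''$. Then $\tau(\Lambda'')-t\in\ker A^p$, so $\tau(\Lambda'')=t+y^\star$ with $L^py\in P$. The pattern $\Lambda''+y$ lies in the fibre and has image $\Lambda'+L^py=\Lambda'$. The fibre is finite by (1), so some power $\sigma^j$ fixes $\Lambda$. Thus $L^{pj}\Lambda\LD\Lambda$.
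\end{proof}

\section{Deciding the exact power}\label{sec:decide}

We use B\"uchi's theorem \cite{Buc} that the monadic second-order theory of $(\N,<)$ is decidable. In this theory one may quantify over natural numbers and over infinite words on finite alphabets, and one may state that a tuple of words is accepted by a given finite automaton. The first step below is the carry automaton familiar from Pisot numeration \cite{Fro}.

\begin{proof}[Proof of Theorem \ref{thm:decide}]
Here $H=H_0$ and $P=0$, so $A$ is an automorphism of $G$ by Lemma \ref{lem:adapted}. Put $Y=A^mW$, which is an irredundant window. By Theorem \ref{thm:main}, we must decide whether $W-s\in\sB(Y)$ for some $s\in G$. The subspaces $E$ and $F$ are defined over the real algebraic numbers, so the bounds below are computable.

\emph{Step 1: linear relations.} For a word $a$ over a given finite subset of $\Gamma_0$, set $c_0=0$ and $c_{n+1}=L^{-1}(c_n+a_n)$. Then
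\[
\val(a)=A^n\big(c_n^\star+\val(a_na_{n+1}\ldots)\big).
\]
If $\val(a)=0$, then $c_n^\star=-\val(a_na_{n+1}\ldots)\in H_0$. So $c_n\in\Gamma_0$, and its components in $E$ and $F$ are bounded by geometric series. Hence all $c_n$ lie in a computable finite set $\Sigma\subset\Gamma_0$. Conversely, if all $c_n$ lie in $\Sigma$, then letting $n\to\infty$ gives $\val(a)=0$. Thus $\val(a)=0$ is recognised by an automaton with state set $\Sigma$.

Sums and differences of values are obtained digit by digit, and $A$ acts by prefixing a zero. So we can express the statement that a sum of values lies in $W_i$ or in $Y_i$, by quantifying over paths from $v_i$.

\emph{Step 2: ranges of variables.} Let $Q_0$ be the product of $K$ with a closed Euclidean ball about $0$ in $F$. We can find a set $D$ satisfying \eqref{eq:cover} by search. Indeed, \eqref{eq:cover} amounts to one semialgebraic covering condition in $F$ for each class in $\Z^k/M\Z^k$.

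If $\gamma\in\Gamma_0$ and $\gamma^\star\in Q_0$, then for some $\delta\in D$ the element $\gamma'=L^{-1}(\gamma-\delta)$ again lies in $\Gamma_0$ and has $\gamma'^\star\in Q_0$. Repeating this, we reach an element of norm at most $1+\max_{\delta\in D}\|\delta\|/(1-\theta)$. Add the finitely many such elements to $D$. Then every $\gamma^\star\in Q_0$ is the value of a word over $D$ ending in zeros.

Using this three times, we choose alphabets as follows. The first gives a neighbourhood $Q=\val(D^\N)$ of $0$. The second gives a set $Q'=\val(D'^{\N})$ whose interior contains $\supp W-Q$. Over the third, words ending in zeros represent all $\gamma^\star$ in $\supp Y-Q'$. Below, $\gamma$ ranges over words of this last kind, and its length is the position after which it is zero.

\emph{Step 3: the sentence.} The sets $A^nQ$ form a neighbourhood basis of $0$, and they consist of the values of words beginning with $n$ zeros. So $g\in Q'$ is non-singular for $Y$ if and only if, for each $\gamma$ and $i$, there is an $n$ such that $g+\gamma^\star+A^nQ$ is contained in $Y_i$ or disjoint from it. This is expressible, and hence so is the following sentence.

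\begin{quote}
There are $s\in Q$ and $n\in\N$ with this property. If $g,h\in Q'$ are non-singular for $Y$, and $g+\gamma^\star\in Y_i\Leftrightarrow h+\gamma^\star\in Y_i$ for all $i$ and all $\gamma$ of length at most $n$, then $g+s\in W_i\Leftrightarrow h+s\in W_i$ for all $i$.
\end{quote}

Suppose that $W-s\in\sB(Y)$. Changing $s$ by an element of $E^\star$, we may take $s\in Q$. The construction uses finitely many sets $Y_i-x^\star$, and those meeting $Q'$ have $x^\star\in\supp Y-Q'$. So the sentence is true.

Conversely, suppose that the sentence is true. There are finitely many $\gamma$ of length at most $n$. So each $W_i-s$ agrees with a member of $\sB(Y)$ at all non-singular points of $\intr Q'$, and hence on $\intr Q'$. This open set contains $W_i-s$, so $W-s\in\sB(Y)$ by Lemma \ref{lem:local}. B\"uchi's theorem now decides the question.
\end{proof}

\end{document}
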